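\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\title{The pairwise compatibility problem for outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is a pairwise compatibility graph (PCG) if its vertices are the leaves of an edge-weighted tree, with two vertices adjacent exactly when their distance lies in a fixed interval. It is a \(k\)-interval PCG if a union of \(k\) intervals is allowed. Salma, Rahman and Hossain proved that triangle-free outerplanar graphs of maximum degree at most three are PCGs, which left open whether all outerplanar graphs are. We show that they are not: there is an explicit maximal outerplanar graph on \(148\) vertices that is not a PCG. We also prove that every outerplanar graph is a \(2\)-interval PCG, and that every triangle-free outerplanar graph, whatever its degrees, is a PCG. Thus outerplanar graphs need exactly two intervals in the worst case, and the second is needed only in the presence of triangles. Our construction also represents every \(2\)-tree with two intervals and every series-parallel graph with four. The positive results are proved by induction over two-terminal fragments, in which each vertex has one of a few types of distance to the boundary.
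\end{abstract}

\section{Introduction}\label{sec:intro}
In work on sampling from phylogenetic trees, Kearney, Munro and Phillips \cite{KMP} introduced the following notion. A graph is a \emph{pairwise compatibility graph} (PCG) if its vertices can be identified with the leaves of a tree with nonnegative edge lengths, so that two vertices are adjacent exactly when their distance lies in a fixed interval. At first every graph was expected to be a PCG. Yanhaona, Bayzid and Rahman \cite{YBR} found a counterexample, Durocher, Mondal and Rahman \cite{DMR} found a planar one, and Baiocchi, Calamoneri, Monti and Petreschi \cite{BCMP} showed that wheels on at least nine vertices are not PCGs. See \cite{CS,RA} for surveys.

On the positive side, cycles are PCGs \cite{YHR}, and Salma, Rahman and Hossain \cite{SRH} proved the same for triangle-free outerplanar graphs of maximum degree at most three. To our knowledge, it has remained open whether either hypothesis can be removed, and in particular whether every outerplanar graph is a PCG.

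Ahmed and Rahman \cite{AR} defined \emph{\(k\)-interval PCGs} by allowing a union of \(k\) disjoint intervals. They showed that two intervals suffice for wheels and for a subclass of the series-parallel graphs. Calamoneri, Lafond, Monti and Sinaimeri \cite{CLMS} proved that no fixed number suffices for all graphs. They also observed that a graph of arboricity two, such as an outerplanar graph, is a union of two PCGs. These two PCGs may use different trees, so the observation does not bound the number of intervals. We determine this number for the class of outerplanar graphs.

\begin{theorem}[Main theorem]\label{thm:main}
Every outerplanar graph is a \(2\)-interval PCG, and there is a maximal outerplanar graph on \(148\) vertices that is not a PCG.
\end{theorem}

So triangle-freeness cannot be dropped from the theorem of \cite{SRH} together with the degree bound. The degree bound alone can be dropped.

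\begin{theorem}[Triangle-free graphs]\label{thm:trianglefree}
Every triangle-free outerplanar graph is a PCG.
\end{theorem}

The construction for Theorem~\ref{thm:main} also applies beyond outerplanar graphs.

\begin{theorem}[Treewidth two]\label{thm:tw}
Every \(2\)-tree is a \(2\)-interval PCG. Every graph of treewidth at most two, and hence every series-parallel graph, is a \(4\)-interval PCG.
\end{theorem}

The bound for \(2\)-trees is sharp, since maximal outerplanar graphs are \(2\)-trees.

Here is the plan of the proofs. We cut a graph into fragments, each meeting the rest of the graph in two vertices, its base and its hub. A tree representing the fragment is inserted at the leaf of the base. Each new vertex then has the same distances to the old vertices as the base, up to an additive shift. If the neighbors of the hub have almost equal shifts, one choice of shift can make all of them adjacent to the hub and to no other old vertex, apart from possibly the base. The induction keeps these shifts in an arbitrarily short range and sorts the other vertices into a bounded number of types.

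The counterexample is a fan with a triangle added on each edge of its path. We root a supposed representation at the center of the fan. The path vertices then have depths in the representing interval, which restricts how the path can leave a subtree. We find a path edge whose added vertex can lie neither above nor below this range of depths.

\section{Recursive decomposition of two-terminal fragments}\label{sec:decomp}
Throughout, graphs are finite and simple. A \emph{\(2\)-tree} is grown from a single edge by repeatedly choosing an edge and adding a new vertex adjacent to its two ends. We use two standard facts. A graph of treewidth at most two with at least two vertices is a spanning subgraph of a \(2\)-tree. The vertices of an outerplanar graph can be linearly ordered so that no two edges \emph{cross}, meaning that there are no edges \(ac\) and \(bd\) with \(a<b<c<d\).

\begin{definition}[Fragments]\label{def:fragment}
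A \emph{fragment} \((G,u,w)\) is a graph \(G\) with two distinct vertices, the \emph{base} \(u\) and the \emph{hub} \(w\), whose \emph{interior} \(X=V(G)\setminus\{u,w\}\) is nonempty. We consider three classes.
\begin{itemize}[leftmargin=1.5em,itemsep=0.1em]
\item \((G,u,w)\in\calO\) if \(V(G)\) has a linear order, starting at \(u\) and ending at \(w\), in which consecutive vertices are adjacent and no two edges cross.
\item \((G,u,w)\in\calT\) if \(G\) is a \(2\)-tree grown from the edge \(uw\), where \(uw\) is chosen only in the first step.
\item \((G,u,w)\in\calS\) if \(G\) is a spanning subgraph of some \(H\) with \((H,u,w)\in\calT\).
\end{itemize}
\end{definition}
Each class is invariant under exchanging the base and the hub.

\begin{definition}[Hub decomposition]\label{def:decomp}
A \emph{hub decomposition} of \((G,u,w)\) consists of a nonempty set \(Y\subseteq X\), a tree \(R\) on \(Y\cup\{u\}\) in which \(u\) is a leaf, a partition of \(X\setminus Y\) into nonempty sets \(X_1,\dots,X_r\) with \(r\ge0\), and edges \(e_1,\dots,e_r\) of \(R\), not necessarily distinct, such that:
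\begin{enumerate}[label=\textnormal{(D\arabic*)},leftmargin=2.7em,itemsep=0.1em]
\item every neighbor of \(w\) in \(X\) belongs to \(Y\);
\item every edge of \(G[Y\cup\{u\}]\) is an edge of \(R\);
\item every edge of \(G\) with exactly one end in \(X_i\) has its other end in \(e_i\).
\end{enumerate}
It is \emph{tight} if every vertex of \(Y\) is adjacent to \(w\). Its \emph{parts} are the fragments on \(G[X_i\cup e_i]\) whose base and hub are the two ends of \(e_i\), in either order.
\end{definition}

\begin{proposition}[Decomposition]\label{prop:decomp}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.1em,itemsep=0.1em]
\item Every fragment in \(\calO\), \(\calT\) or \(\calS\) has a hub decomposition whose parts lie in the same class. For \(\calO\) and \(\calT\) it can be chosen tight.
\item Every outerplanar graph, \(2\)-tree, or graph of treewidth at most two is an induced subgraph of the interior of a fragment in \(\calO\), \(\calT\), or \(\calS\), respectively. For a triangle-free outerplanar graph, the fragment can be chosen triangle-free, with its base adjacent to its hub.
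\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let \((G,u,w)\in\calO\). Let \(y_1<\dots<y_m\) be the neighbors of \(w\) in \(X\), and put \(y_0=u\). Note that \(y_m\) immediately precedes \(w\). Take \(R\) to be the path \(y_0y_1\cdots y_m\). To its edge \(y_{i-1}y_i\) assign the set of vertices strictly between its ends, if that set is nonempty. Condition (D1) holds by definition, and an edge violating (D2) or (D3) would cross some edge \(y_jw\). The decomposition is tight, and its parts lie in \(\calO\).

Let \((G,u,w)\in\calT\), and follow the growth of \(G\). A vertex added on an edge \(wy\) is put in \(Y\) and joined to \(y\) in \(R\). A vertex added on an edge \(e\) of \(R\) starts a new set \(X_i\), with \(e_i=e\). Any other vertex is added on an edge with one end in some \(X_i\) and the other in \(X_i\cup e_i\), and we put it in \(X_i\). Since \(uw\) is chosen once, \(u\) is a leaf of \(R\). This is a tight decomposition with parts in \(\calT\). Conditions (D1)--(D3) survive the deletion of edges of \(G\), which settles \(\calS\).

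(b) Order the vertices of an outerplanar graph without crossings. Insert two new vertices in every gap and two at each end. Join consecutive vertices, and join the first vertex \(u\) to the last vertex \(w\). This creates no crossing, no triangle, and no edge between old vertices.

If a \(2\)-tree \(H\) is grown from the edge \(ab\), start instead from a new edge \(uw\), add \(a\) on \(uw\), add \(b\) on \(aw\), and continue as before. The result is in \(\calT\) and has interior \(H\). Deleting edges gives the statement for \(\calS\).
\end{proof}

\section{Signed trees and substitution}\label{sec:signed}
It is convenient to permit negative lengths on the edges at leaves.

\begin{definition}[Signed tree]
A \emph{signed tree} is a finite tree with at least one internal node and with real edge lengths, in which every edge joining two internal nodes has nonnegative length. Internal nodes may have degree two. The length of the edge at a leaf is its \emph{pendant length}, and the distance \(d(x,y)\) is the sum of the lengths along the path from \(x\) to \(y\). The tree \emph{represents} a graph \(G\) with respect to \(I\subseteq\mathbb R\) if the vertices of \(G\) are leaves and distinct vertices \(x,y\) are adjacent exactly when \(d(x,y)\in I\).
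\end{definition}

\begin{lemma}[Normalization]\label{lem:normal}
If a signed tree represents \(G\) with respect to a union of \(k\) disjoint bounded intervals, then every induced subgraph of \(G\) is a \(k\)-interval PCG.
\end{lemma}
\begin{proof}
Add a large constant \(C\) to every pendant length and translate the intervals by \(2C\). Then pass to the subtree spanned by the required leaves.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
Let \(T\) and \(T'\) be signed trees that share only the leaf \(u\), and let \(p\) be the pendant length of \(u\) in \(T\). Let \(\rho\) be an internal node of \(T'\) with \(g:=d_{T'}(\rho,u)\le p\). Then there is a signed tree on the union of the two leaf sets that preserves the leaf distances of \(T\) and of \(T'\), and satisfies
\[
d(x,y)=d_T(u,y)+d_{T'}(\rho,x)-g
\]
for all leaves \(x\ne u\) of \(T'\) and \(y\ne u\) of \(T\). The leaves of \(T'\), including \(u\), keep their pendant lengths from \(T'\), and the other leaves keep theirs from \(T\).
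\end{lemma}
\begin{proof}
Delete \(u\) from \(T\), and join its former neighbor to \(\rho\) by an edge of length \(p-g\ge0\).
\end{proof}

\section{Distance types and induction}\label{sec:two}
Fix one of the classes \(\calO,\calT,\calS\) and an integer \(n\ge3\). Put \(\Lambda=20n\) and
\[
K=\begin{cases}\{0,\Lambda\}&\text{for }\calO\text{ and }\calT,\\
\{0,1,2,\Lambda\}&\text{for }\calS,\end{cases}
\qquad I=\bigcup_{k\in K}\bigl[k-\tfrac14,\,k\bigr].
\]
We shall write distances as \(m+f\), with an integer \emph{level} \(m\) and an \emph{error} \(f\) satisfying \(|f|<1/4\). Such a number lies in \(I\) exactly when \(m\in K\) and \(f\le0\).

\begin{lemma}[Three distance types]\label{lem:types}
Let \((G,u,w)\) be a fragment in the fixed class with at most \(n\) vertices, and let \(0<\delta\le1/100\). There are a number \(c\in\{0,3\}\) and a signed tree with leaf set \(X\cup\{u\}\) that represents \(G-w\) with respect to \(I\), in which \(u\) has pendant length at least \(-2n\) and every \(x\in X\) has one of the following types.
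\begin{center}
\begin{tabular}{@{}ccl@{}}
\toprule
type & adjacent to \(w\) & distance from the base\\
\midrule
\(0\) & yes & \(|d(u,x)-c|\le\delta\)\\
\(1\) & no & \(|d(u,x)-c-1|\le\delta\)\\
\(2\) & no & \(d(u,x)\ge10n\)\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
We use induction on \(|X|\), for all \(\delta\) at once. Take a hub decomposition from Proposition~\ref{prop:decomp}(a), tight if the class is \(\calO\) or \(\calT\). Its parts, if any, have smaller interiors. We first represent the \emph{core} \(G[Y\cup\{u\}]\), and then insert the parts.

\smallskip\noindent\emph{The core.}
Root \(R\) at \(u\), and let \(y_1\) be the only child of \(u\). Put \(c=0\) if \(uy_1\in E(G)\), and \(c=3\) otherwise. For \(y\in Y\), put \(\tau(y)=0\) if \(y\) is adjacent to \(w\), and \(\tau(y)=1\) otherwise. In the tight case \(\tau\) vanishes.

The components \(Y_1,\dots,Y_s\) of \(G[Y]\) are subtrees of \(R\). The \emph{top} of a component is its vertex nearest to \(u\). Number the components so that \(y_1\in Y_1\) and, for \(j\ge2\), the parent of the top of \(Y_j\) lies in an earlier component. Let \(k(y)\) be the number of edges between \(y\) and the top of its component. Then \(k(y)\le n-3\).

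Set \(\eps=\delta/(4n)\), and build a signed tree as follows.
\begin{itemize}[leftmargin=1.5em,itemsep=0.1em]
\item For each \(y\in Y\), join the leaf \(y\) to an internal node \(\hat y\) by an edge of length \(\tau(y)-\eps/2\).
\item For each edge \(yz\) of \(G[Y]\), where \(z\) is the parent of \(y\), join \(\hat y\) to \(\hat z\) by an edge of length \(\eps-\eps/(k(y)+2)\). This length lies in \([2\eps/3,\eps)\).
\item Take a path \(o_1\cdots o_s\) with edges of length \(3/2\). If \(y\) is the top of \(Y_j\), join \(\hat y\) to \(o_j\) by an edge of length \(3/2\) when \(j=1\), and \(3j/2+\eps\) when \(j\ge2\).
\item Join the leaf \(u\) to \(o_s\) by an edge of length \(c-3s/2\ge-2n\).
\end{itemize}
The distances between leaves are as follows.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
pair & level & error\\
\midrule
\(u,y_1\) & \(c+\tau(y_1)\) & \(-\eps/2\)\\
\(u,y\) with \(y\ne y_1\) & \(c+\tau(y)\) & positive\\
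\(y\) and its parent \(z\), in one component & \(\tau(y)+\tau(z)\) & \(-\eps/(k(y)+2)\)\\
nonadjacent \(y,z\) in one component & \(\tau(y)+\tau(z)\) & positive\\
\(y\in Y_i\), \(z\in Y_j\) with \(i<j\) & \(3j+\tau(y)+\tau(z)\) & nonnegative\\
\bottomrule
\end{tabular}
\end{center}
Every error has absolute value at most \((n+1)\eps\le\delta\), and every distance lies in \([-1,4n]\). The levels in the first two rows belong to \(K\) exactly when \(c=0\). Those in the next two rows belong to \(K\), and those in the last row do not. Hence the tree represents the core.

\smallskip\noindent\emph{Inserting the parts.}
Call an edge of \(R\) \emph{short} if it is \(uy_1\) or an edge of \(G[Y]\), and \emph{long} otherwise. For the part with interior \(X_i\), choose its base \(v_i\) and hub \(w_i\) in \(e_i\) as follows. If \(e_i\) is short, the base is the child. If \(e_i\) is long, the base is the parent. In particular, \(v_i\ne u\).

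Put \(\eta=\eps/(4n^2)\). Apply the induction hypothesis to each part with tolerance \(\eta\), obtaining a tree \(T_i\), its distance function \(d_i\), and a number \(c_i\). Set
\[
\kappa_i=\Lambda-d(v_i,w_i)-c_i-\eta\ \ge\ 16n-4 .
\]
Subdivide the pendant edge of \(v_i\) in \(T_i\) by a node \(\rho_i\), giving the edge \(\rho_iv_i\) length \(-\kappa_i/2\) and preserving the total length. The other new edge has length at least \(-2n+\kappa_i/2\ge0\), so we still have a signed tree.

Insert these trees by Lemma~\ref{lem:subst}, in nondecreasing order of \(\kappa_i\). This is permitted: when \(T_i\) is inserted, the current pendant length of \(v_i\) is either \(\tau(v_i)-\eps/2\), or \(-\kappa_j/2\) for some \(\kappa_j\le\kappa_i\). For \(x\in X_i\) and every leaf \(z\ne v_i\) already present, we obtain
\begin{equation}\label{eq:shift}
d(x,z)=d(v_i,z)+d_i(v_i,x)+\kappa_i .
\end{equation}
The pendant length of \(u\) never changes. A vertex \(y\in Y\) has type \(\tau(y)\). A vertex \(x\in X_i\) is not adjacent to \(w\), and \eqref{eq:shift} gives \(d(u,x)\ge16n-6\ge10n\), so it has type \(2\).

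\smallskip\noindent\emph{Adjacency.}
Pairs within \(X_i\cup\{v_i\}\) are represented correctly by induction. By (D3), it remains to show that the number \eqref{eq:shift} lies in \(I\) exactly when \(z=w_i\) and \(x\) has type \(0\) in \(T_i\).

The leaf \(z\) is of one of three kinds:
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.3em,itemsep=0.1em]
\item a core vertex;
\item a vertex of type \(0\) or \(1\) in an earlier part with the same base \(v_i\), so that \(d(v_i,z)\) has level in \(\{0,1,3,4\}\) and error in \([-\eta,\eta]\);
\item a vertex with \(d(v_i,z)\ge10n\).
\end{enumerate}
Indeed, a vertex of an earlier part with a different base is of kind (iii), by \eqref{eq:shift} for that part. If \(z\) is of kind (iii), or if \(x\) has type \(2\) in \(T_i\), then \(d(x,z)\ge26n-5>\Lambda\), as required.

Otherwise write \(d(v_i,z)=m(z)+f(z)\), with level \(m(z)\) and error \(f(z)\). Let \(j\in\{0,1\}\) be the type of \(x\) in \(T_i\). Then \eqref{eq:shift} becomes
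\[
d(x,z)=\bigl(\Lambda+j+m(z)-m(w_i)\bigr)+\bigl(f(z)-f(w_i)+\theta\bigr),
\qquad -2\eta\le\theta\le0 .
\]
The first bracket is an integer greater than \(2\), and the second has absolute value below \(1/4\). Thus \(d(x,z)\in I\) exactly when
\begin{equation}\label{eq:test}
j+m(z)=m(w_i)\qquad\text{and}\qquad f(z)-f(w_i)+\theta\le0 .
\end{equation}
For \(z=w_i\), this holds exactly when \(j=0\). Suppose now that \(z\ne w_i\). We show that \eqref{eq:test} fails.

\emph{Case 1: \(e_i\) is short.} Put \(k=k(v_i)\), so that \(f(w_i)=-\eps/(k+2)\). If \(z\) is a core vertex, the table gives \(f(z)\ge-\eps/(k+3)\), and therefore \(f(z)-f(w_i)\ge\eps/n^2=4\eta\). If \(z\) is of kind (ii), then \(f(z)-f(w_i)\ge-\eta+\eps/n\ge3\eta\). In both cases the second condition fails.

\emph{Case 2: \(e_i\) is long.} Then \(w_i\) is the top of some \(Y_q\), and \(v_i\in Y_p\) with \(p<q\). So \(m(w_i)=3q+\tau(v_i)+\tau(w_i)\ge6\). If \(z\in Y_q\), the path from \(v_i\) to \(z\) passes through \(\hat w_i\). Hence \(f(z)-f(w_i)\ge2\eps/3>2\eta\), and the second condition fails. If \(z\in Y_p\cup\{u\}\), or if \(z\) is of kind (ii), then \(m(z)\le4\). If \(z\in Y_\ell\) with \(\ell\notin\{p,q\}\), then \(m(z)=3\max\{p,\ell\}+\tau(v_i)+\tau(z)\), and \(\max\{p,\ell\}\ne q\). In these remaining situations \(|m(z)-m(w_i)|\ge2\), so the first condition fails.
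\end{proof}

\section{One interval for triangle-free fragments}\label{sec:one}
We now use the single interval \([0,1]\) and insert one face at a time. The edge distances along the face alternate between \(0\) and \(1\). A small shift at a vertex of the face therefore preserves its adjacency on one side and destroys it on the other.

\begin{lemma}[Triangle-free extension]\label{lem:extension}
Let \((G,u,w)\in\calO\) be triangle-free, with \(uw\in E(G)\). Let \(T\) be a signed tree that has \(u\) as a leaf and has no leaf in \(X\). Let \(\omega\in[-1,1]\), \(e\in\{0,1\}\), \(0<\delta\le1\) and \(N\ge1\). Then the vertices of \(X\) can be added as leaves, without changing the old leaf distances, so that for suitable numbers \(\psi(x)\):
\begin{enumerate}[label=\textnormal{(E\arabic*)},leftmargin=2.7em,itemsep=0.1em]
\item \(d(x,y)=d(u,y)+\psi(x)\) for every \(x\in X\) and every old leaf \(y\ne u\);
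\item \(|\psi(x)-\omega|\le\delta\) if \(x\) is adjacent to \(w\), and \(|\psi(x)|\ge N\) otherwise;
\item every \(x\in X\) satisfies \(|d(u,x)-e|\le\delta\) or \(|d(u,x)|\ge N\);
\item the new signed tree represents \(G-w\) with respect to \([0,1]\).
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on \(|X|\), for all trees and parameters at once. Draw \(G\) as a convex polygon with noncrossing chords, following the order of Definition~\ref{def:fragment}. The inner face at \(uw\) is bounded by an induced cycle
\[
u=c_0,\ c_1,\ \dots,\ c_k,\ c_{k+1}=w ,
\]
and \(k\ge2\) because \(G\) is triangle-free. For \(0\le i\le k\), let \(X_i\) be the set of vertices strictly between \(c_i\) and \(c_{i+1}\). If \(X_i\) is nonempty, it is the interior of a smaller fragment of the same kind with terminals \(c_i,c_{i+1}\), and it has no other outside neighbors.

\smallskip\noindent\emph{The face.}
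Put \(\ell_1=e\) and \(\ell_{i+1}=1-\ell_i\). For a large number \(M\ge N+10\), define
\[
\psi(c_i)=iM\quad(0\le i<k),\qquad \psi(c_k)=\omega,\qquad
m_i=\psi(c_{i-1})+\psi(c_i)-\ell_i\quad(1\le i\le k).
\]
Build a rooted tree with leaves \(c_0,\dots,c_k\) as follows. Choose an index \(r\) minimizing \(m_r\), give the root the label \(m_r/2\), and treat \(c_0,\dots,c_{r-1}\) and \(c_r,\dots,c_k\) recursively as its two subtrees. Give the leaf \(c_i\) the label \(\psi(c_i)\). The length of an edge is the label of the child minus the label of the parent. This is a signed tree, and for \(i<j\) we have
\[
d(c_i,c_j)=\psi(c_i)+\psi(c_j)-\min_{i<r\le j}m_r .
\]
In particular \(d(c_{i-1},c_i)=\ell_i\). Let \(j\ge i+2\). Up to an error of at most \(3\), the distance equals \((j-i-1)M\) if \(j<k\), and \(\bigl(i-\min\{2i+1,k-1\}\bigr)M\) if \(j=k\). Both coefficients are nonzero integers, so
\begin{equation}\label{eq:face}
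|d(c_i,c_j)|\ge M-3\qquad(j\ge i+2).
\end{equation}
The root has distance \(-\frac12\min_r m_r\le-(M-2)/2\) from \(u\). For large \(M\), Lemma~\ref{lem:subst} therefore inserts this tree into \(T\), and (E1) holds for \(c_1,\dots,c_k\).

\smallskip\noindent\emph{The remaining vertices.}
Insert the nonempty sets among \(X_0,\dots,X_k\), in this order. For \(X_0\), use the base \(c_1\) and the hub \(c_0\), and put \(\lambda_0=\ell_2\). For \(X_i\) with \(i\ge1\), use the base \(c_i\) and the hub \(c_{i+1}\), and put \(\lambda_i=\ell_i\). For every \(i<k\), the distance from the base to the hub is \(1-\lambda_i\).

Let \(t_i=4^{i-k-1}\delta\). Put \(\omega_i=t_i\) if \(\lambda_i=1\), and \(\omega_i=-t_i\) if \(\lambda_i=0\). To insert \(X_i\), apply the induction hypothesis to the current tree with the parameters
\[
\omega_i,\qquad e,\qquad t_i/2,\qquad N+D+3,
\]
where \(D\) bounds the absolute values of all current leaf distances and all \(\psi(c_j)\). Let \(\psi_i\) be the resulting shift function. For \(x\in X_i\) with base \(b\), set \(\psi(x)=\psi(b)+\psi_i(x)\). Then (E1) holds.

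Call \(x\in X_i\) a \emph{copy} of its base if it is adjacent to the hub of \(X_i\). For a copy, \(\psi_i(x)\) has the sign of \(\omega_i\), and
\begin{equation}\label{eq:copy}
t_i/2\le|\psi_i(x)|\le3t_i/2<\delta .
\end{equation}
If \(x\) is not a copy, then \(|\psi(x)|\ge N\), and \(|d(x,z)|\ge N+3\) for every earlier leaf \(z\) other than its base.

The neighbors of \(w\) in \(X\) are exactly \(c_k\) and its copies, whose shifts are within \(\delta\) of \(\omega\). The vertices \(c_1,\dots,c_{k-1}\) and their copies have shifts at least \(M-1\). This proves (E2). The distances from \(u\) to \(c_1\) and its copies are within \(\delta\) of \(e\). By \eqref{eq:face}, its distances to \(c_2,\dots,c_k\) and their copies have absolute value at least \(M-4\). This proves (E3).

\smallskip\noindent\emph{Adjacency.}
The path \(c_0\cdots c_k\) is represented correctly. Consider the insertion of \(X_i\), with base \(b\). Pairs within \(X_i\cup\{b\}\) are correct by induction. Let \(z\in X\cup\{u\}\) be an earlier leaf other than the base and the hub of \(X_i\). We claim that
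\begin{equation}\label{eq:claim}
|d(b,z)-\lambda_i|<t_i/2\qquad\text{or}\qquad |d(b,z)|\ge3 .
\end{equation}
For \(z\) on the face, this follows from the choice of \(\lambda_i\) and \eqref{eq:face}. This covers \(i=0\). For \(i=1\) and \(z\in X_0\), it follows from (E3) for \(X_0\), because \(\lambda_1=e\). Let \(i\ge2\). A copy of \(c_{i-1}\) satisfies the first alternative, since \(3t_{i-1}/2<t_i/2\). A copy of an earlier face vertex satisfies the second by \eqref{eq:face}, and so does every vertex of an earlier set \(X_j\) that is not a copy.

Now let \(x\in X_i\) be a copy. By \eqref{eq:copy}, \eqref{eq:claim} and the sign of \(\omega_i\), the distance \(d(x,z)=d(b,z)+\psi_i(x)\) lies outside \([0,1]\). If \(i<k\), the distance from \(x\) to its hub is \(1-\lambda_i+\psi_i(x)\), which lies in \([0,1]\). If \(x\) is not a copy, its distances to all earlier leaves other than \(b\) lie outside \([0,1]\). These are exactly the adjacencies of \(G-w\), so (E4) holds.
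\end{proof}

\section{An outerplanar obstruction}\label{sec:obstruction}
\begin{definition}[The graph \(F\)]
Take a path \(y_1\cdots y_{74}\), called the \emph{rim}, and a vertex \(w\) adjacent to every rim vertex. For each of the \(73\) rim edges, add an \emph{ear}: a new vertex adjacent only to the two ends of that edge. The resulting graph \(F\) is maximal outerplanar and has \(148\) vertices.
\end{definition}

Throughout this section we suppose, for a contradiction, that a tree with nonnegative edge lengths represents \(F\) with respect to one interval. As \(F\) is finite, we may take the interval to be \([a,b]\). As in \cite{BCMP}, we distinguish two kinds of nonadjacent pairs: a pair is \emph{close} if its distance is below \(a\), and \emph{far} if its distance exceeds \(b\). Two edges are \emph{separated} if they are disjoint and no edge joins them.

Root the tree at \(w\). By inserting edges of length zero, we may assume that each node has at most two children. For distinct leaves \(y,z\ne w\), let \(t(y)=d(w,y)\) be the depth of \(y\), and let \(h(y,z)\) be the depth of their lowest common ancestor. Then
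\[
d(y,z)=t(y)+t(z)-2h(y,z),
\]
and any three distinct such leaves satisfy
\begin{equation}\label{eq:ultra}
\min\{h(x,y),h(x,z)\}\le h(y,z).
\end{equation}
Rim vertices have depths in \([a,b]\), and ears have depths outside \([a,b]\).

A \emph{cluster} is the set of leaves descending from a node other than \(w\). If \(C\) is a cluster and \(z\notin C\cup\{w\}\), then \(h(y,z)\) is the same for all \(y\in C\). Consequently, for distinct \(y,y'\in C\),
\begin{equation}\label{eq:cluster}
d(z,y)-d(z,y')=t(y)-t(y')\qquad\text{and}\qquad h(y,z)\le h(y,y').
\end{equation}

\begin{lemma}[Close and far pairs]\label{lem:closefar}
Let \(z\ne w\) be a vertex, and let \(y,y',y''\) be distinct rim vertices other than \(z\).
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.1em,itemsep=0.1em]
\item If \(z\) is close to \(y\) and \(h(z,y)\le h(z,y')\), then \(z\) is not far from \(y'\).
\item Suppose that a cluster contains \(y,y',y''\) but not \(z\), and that \(t(y)\le t(y')\le t(y'')\). If \(z\) is adjacent to \(y'\), then it is adjacent to \(y\) or to \(y''\).
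\item Given two separated edges, some end of one is far from some end of the other.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), \(d(z,y')-d(z,y)\le t(y')-t(y)\le b-a\), so \(d(z,y')<b\). If (b) failed, then by \eqref{eq:cluster} the vertex \(z\) would be close to \(y\) and far from \(y''\), contrary to (a). For (c), let the edges be \(pp'\) and \(qq'\). The four-point condition for tree distances \cite{Buneman} gives
\[
2a\le d(p,p')+d(q,q')\le\max\{d(p,q)+d(p',q'),\ d(p,q')+d(p',q)\}.
\]
Thus the four nonadjacent pairs cannot all be close.
\end{proof}

\begin{lemma}[Leaving a cluster]\label{lem:exit}
Let \(C\) be a cluster, and let \(vv'\) be a rim edge with \(v\in C\) and \(v'\notin C\). Suppose that \(C\) contains both ends of a rim edge separated from \(vv'\). Then every rim vertex \(y\in C\) not adjacent to \(v'\) is far from \(v'\) and satisfies \(t(v)<t(y)\).
\end{lemma}
\begin{proof}
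Let \(zz'\) be the separated edge, and suppose that \(v'\) is close to some rim vertex of \(C\). By Lemma~\ref{lem:closefar}(a), it is far from no rim vertex of \(C\), so it is close to both \(z\) and \(z'\). Since \(h(z,v')\le h(z,v)\), the same lemma shows that \(z\) is not far from \(v\). Likewise \(z'\) is not far from \(v\). This contradicts Lemma~\ref{lem:closefar}(c). Hence \(y\) is far from \(v'\), and \eqref{eq:cluster} gives \(t(v)<t(y)\).
\end{proof}

\begin{lemma}[Long runs]\label{lem:run}
Let \(r\ge1\), let \(Q\) be a subpath of the rim with \(3r+2\) vertices, and let \(\nu\) be their lowest common ancestor. Then \(Q\) has a subpath \(q_1\cdots q_{r+1}\), read in one of the two directions, such that the cluster of one child of \(\nu\) contains \(q_1,\dots,q_r\), and the cluster of the other child contains \(q_{r+1}\).
\end{lemma}
\begin{proof}
The two child clusters partition \(V(Q)\) into two nonempty sides. Call an edge of \(Q\) \emph{split} if its ends lie on different sides. No three split edges are pairwise separated. Otherwise, order their three ends on one side by depth. The partner of the middle end is adjacent to neither of the other two, contrary to Lemma~\ref{lem:closefar}(b).

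Let \(y_iy_{i+1}\) be the first split edge, and let \(y_jy_{j+1}\) be the first one with \(j\ge i+3\), if there is one. Every split edge then meets \(\{y_{i+1},y_{i+2},y_{j+1},y_{j+2}\}\), where vertices that are undefined or outside \(Q\) are omitted. Deleting this set leaves at least \(3r-2\) vertices in at most three subpaths, each lying on one side. One of them has at least \(r\) vertices. Extend it to a maximal subpath of \(Q\) on that side. It is not all of \(Q\), so one of its ends has a neighbor in \(Q\) on the other side.
\end{proof}

\begin{proposition}[Obstruction]\label{prop:obstruction}
The graph \(F\) is not a PCG.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:run} to the whole rim with \(r=24\). We obtain a cluster \(C_1\) and a rim subpath consisting of a \(23\)-vertex path \(Q\) followed by vertices \(u\) and \(u'\), where \(V(Q)\cup\{u\}\subseteq C_1\) and \(u'\notin C_1\). By Lemma~\ref{lem:exit},
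\begin{equation}\label{eq:outer}
u'\text{ is far from }y\quad\text{and}\quad t(u)<t(y)\qquad\text{for all }y\in V(Q).
\end{equation}
Now apply Lemma~\ref{lem:run} to \(Q\) with \(r=7\). We obtain a subpath \(q_1\cdots q_8\) and a cluster \(C_2\subseteq C_1\) that contains \(q_1,\dots,q_7\) but not \(q_8\). Put \(v=q_7\) and \(v'=q_8\). The lowest common ancestor of \(v\) and \(v'\) is that of \(Q\), so
\begin{equation}\label{eq:top}
h(v,v')\le h(y,z)\qquad\text{for all distinct }y,z\in V(Q).
\end{equation}
By Lemma~\ref{lem:exit}, \(v'\) is far from \(q_1\), and \(t(v)<t(q_1)\).

The vertex \(v\) is also far from some vertex of \(Q\). Indeed, the edges \(q_1q_2\) and \(q_4q_5\) are separated, so their ends contain a far pair \(y,y'\). By \eqref{eq:ultra}, we may name this pair so that \(h(y,v)\le h(y,y')\). By Lemma~\ref{lem:closefar}(a), \(y\) is not close to \(v\). It is not adjacent to \(v\) either, so it is far from \(v\).

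Let \(x\) be the ear of \(vv'\). Its depth lies outside \([a,b]\).

\emph{Case 1: \(t(x)>b\).} By \eqref{eq:ultra}, some \(z\in\{v,v'\}\) satisfies \(h(x,z)\le h(v,v')\). Choose \(y\in V(Q)\) far from \(z\). Then \(t(x)>t(y)\), and \(h(x,z)\le h(y,z)\) by \eqref{eq:top}. Hence \(d(x,z)>d(y,z)>b\), although \(xz\) is an edge.

\emph{Case 2: \(t(x)<a\).} The vertices \(u,v,q_1\in C_1\) satisfy \(t(u)<t(v)<t(q_1)\), and \(x\) is adjacent only to the middle one. So \(x\in C_1\), by Lemma~\ref{lem:closefar}(b). As \(t(x)<t(u)\), equation \eqref{eq:cluster} gives \(d(x,u')<d(u,u')\le b\). Thus \(x\) is close to \(u'\). Since \(h(x,u')\le h(x,q_1)\), Lemma~\ref{lem:closefar}(a) shows that \(x\) is not far from \(q_1\), so it is close to \(q_1\).

If \(x\notin C_2\), then \eqref{eq:cluster} would give \(d(x,q_1)>d(x,v)\ge a\). Therefore \(x\in C_2\). Both \(u'\) and \(v'\) lie outside \(C_2\), so applying \eqref{eq:cluster} twice yields
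\[
d(x,u')-d(x,v')=d(v,u')-d(v,v').
\]
The left side is negative, because \(x\) is close to \(u'\) and adjacent to \(v'\). The right side is positive, because \(v\) is far from \(u'\) by \eqref{eq:outer} and adjacent to \(v'\). This is a contradiction.
\end{proof}

\section{Proofs of the theorems and a remark}\label{sec:proofs}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tw}]
By Proposition~\ref{prop:decomp}(b), the given graph is an induced subgraph of the interior of a fragment \((G,u,w)\) in the appropriate class. Apply Lemma~\ref{lem:types} with \(n=|V(G)|\). It represents \(G-w\) with two intervals for \(\calO\) and \(\calT\), and with four for \(\calS\). Lemma~\ref{lem:normal} gives the stated upper bounds. Proposition~\ref{prop:obstruction} supplies the maximal outerplanar graph that is not a PCG.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
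By Proposition~\ref{prop:decomp}(b), the given graph is an induced subgraph of the interior of a triangle-free fragment \((G,u,w)\in\calO\) with \(uw\in E(G)\). Apply Lemma~\ref{lem:extension}, with any admissible parameters, to a signed tree whose leaves are \(u\) and one auxiliary vertex. The result represents \(G-w\) with respect to \([0,1]\), and Lemma~\ref{lem:normal} completes the proof.
\end{proof}

The two extra intervals in Theorem~\ref{thm:tw} are used only for core edges with an end that is not adjacent to the hub. Outerplanar graphs and \(2\)-trees have tight decompositions, so such edges do not occur for them. The least number of intervals that suffices for all graphs of treewidth two is therefore \(2\), \(3\) or \(4\), and we do not know which. We have made no attempt to minimize the order of \(F\).

\end{document}
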